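\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Small Ball Asymptotics for the Fractional Stochastic Heat Equation Driven by a Colored Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

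\begin{document}
\maketitle

\begin{abstract}
Let $u$ start from zero and solve
\[
\partial_tu=-(-\Delta)^{\alpha/2}u+\sigma(t,x,u)\dot F\qquad\text{on }[0,T]\times\T^d,
\]
where $\alpha\in(1,2]$, $\dot F$ is white in time with spatial covariance of Riesz type $|x|^{-\beta}$, and $\sigma$ is bounded above and away from zero. Put $\nu=2(\alpha+d)/(\alpha-\beta)$. We prove that $-\log\PP(\sup|u|\le\eps)\le CT\eps^{-\nu}$ for every measurable $\sigma$. If $\sigma$ is Lipschitz in $u$, with any Lipschitz constant, this is the correct order when $d\le\alpha$. When $d>\alpha$ the exponent depends on $\sigma$, and we find its smallest and largest values. For continuous $\sigma$ we also show that $-\eps^\nu\log\PP(\sup|u|\le\eps)$ converges to a constant times $\iint\sigma(t,x,0)^\nu\,dx\,dt$ in three cases: Lipschitz coefficients in dimension one, space-time white noise, and additive noise in any dimension.
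\end{abstract}

\section{Introduction}
Heat equations driven by spatially correlated noise have function-valued solutions in every dimension \cite{Dalang}, and their moments and regularity have been studied in detail. Much less is known about the probability that a solution stays uniformly small. We study this probability for
\begin{equation}\label{SHE}
\partial_tu(t,x)=-Lu(t,x)+\sigma(t,x,u(t,x))\dot F(t,x),\qquad u(0,\cdot)\equiv0,
\end{equation}
on the torus $\T^d=\R^d/\Z^d$. Here $L=(-\Delta)^{\alpha/2}$ and $1<\alpha\le2$. The noise is centered Gaussian, with
\[
\E[\dot F(t,x)\dot F(s,y)]=\delta_0(t-s)\Lambda(x-y),\qquad \Lambda(x)=\sum_{n\in\Z^d}q(n)e^{2\pi in\cdot x}\ge0 .
\]
We allow the following two covariances.
\begin{enumerate}
\item The Riesz kernel of the torus, as in \cite{Chen25}: $q(0)=c_1>0$ and $q(n)=c_2|n|^{\beta-d}$ for $n\ne0$, where $c_2>0$ and $0<\beta<\alpha\wedge d$.
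\item Space-time white noise in dimension one: $q\equiv1$. This is the case $\beta=d=c_1=c_2=1$ of the same formulas.
\end{enumerate}
The first hypothesis below is always in force. The second is used only where stated.

\begin{hypothesis}\label{H1}
The function $\sigma$ is Borel, and $0<\cC_1\le\sigma\le\cC_2<\infty$.
\end{hypothesis}
\begin{hypothesis}\label{H2}
For some $\cD<\infty$ and all $t,x,v,v'$, we have $|\sigma(t,x,v)-\sigma(t,x,v')|\le\cD|v-v'|$.
\end{hypothesis}

Let $\bar p_t$ be the kernel of $P_t=e^{-tL}$. A \emph{solution} is a continuous adapted field, on any filtered probability space carrying the noise, such that
\[
u(t,x)=\int_0^t\!\!\int_{\T^d}\bar p_{t-s}(x-y)\sigma(s,y,u(s,y))F(ds\,dy)
\]
in the sense of \cite{Walsh,Dalang}. Under Hypothesis \ref{H2} there is exactly one solution. Otherwise our results apply to every solution.

For Gaussian processes, small ball problems are surveyed in \cite{LiShao}. For the linear heat equation with colored noise, strong local nondeterminism gives upper and lower bounds with the same exponent. See Lee and Xiao \cite{LeeXiao}, and Hu and Lee \cite{HuLee}, who treat $\alpha=2$ on bounded domains. These results concern additive noise and do not give a limiting constant.

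The nonlinear problem was first studied by Athreya, Joseph and Mueller \cite{AJM}, for white noise and $\alpha=2$. They obtained the exponent $\eps^{-6}$ on both sides when the Lipschitz constant is small. Foondun, Joseph and Kim \cite{FJK} treated H\"older seminorms. Han \cite{Han} allowed $\sigma$ to be H\"older continuous in $u$, with exponents that do not match. Khoshnevisan, Kim and Mueller \cite{KKM} found a small ball constant for the process $t\mapsto u(t,x)$ at one fixed point $x$, in a moderate deviations regime.

Colored noise was considered by Chen in \cite{Chen24} and, for equation \eqref{SHE}, in \cite{Chen25}. For small $\cD$, the main theorem of \cite{Chen25} bounds the small ball probability above by $C\exp(-cT\eps^{-\nu_1})$, where
\begin{equation}\label{old}
\nu_1=\frac{4\alpha-2\beta}{\alpha-\beta}\wedge\frac{2(\alpha+\beta/d)}{\alpha-\beta}.
\end{equation}
It states a quantitative lower bound only for $d=1$ and $2\beta\le\alpha$. The later paper \cite{Chen26} treats $\alpha=2$ on compact manifolds, again for small $\cD$. In our notation its upper bound has exponent \eqref{old}, and its lower bound has exponent $(2d+4)/(1\wedge(2-\beta))$ in every dimension. A gap between the two exponents thus remained. Our aim is to close it where it can be closed, to show that it cannot be closed in higher dimensions, and to identify the limiting constant.

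\section{Main Result}
Fix $T>0$, and let $\|\cdot\|$ be the supremum norm on $[0,T]\times\T^d$. Set
\[
H=\frac{\alpha-\beta}2,\qquad \nu=\frac{2(\alpha+d)}{\alpha-\beta},\qquad \nu_*=\frac{2(\alpha+(d\wedge\alpha))}{\alpha-\beta},
\]
\[
\sigma_0(t,x)=\sigma(t,x,0),\qquad \omega(\eps)=\sup\{|\sigma(t,x,v)-\sigma_0(t,x)|:\ t\le T,\ x\in\T^d,\ |v|\le\eps\}.
\]

\begin{theorem}\label{thm}
Assume Hypothesis \ref{H1}, and let $u$ solve \eqref{SHE}.
\begin{enumerate}
\item[(a)] There are $\mathbf C_0,\mathbf C_1,\eps_0>0$, depending only on $d,\alpha,\beta,\Lambda,\cC_1,\cC_2$, such that for $0<\eps<\eps_0(T\wedge1)^{H/\alpha}$,
\[
\exp\left(-\frac{\mathbf C_0T}{\eps^{\nu}}\right)\le\PP(\|u\|\le\eps)\le\exp\left(-\frac{\mathbf C_1T}{\eps^{2(\alpha+\beta)/(\alpha-\beta)}}\right).
\]
If Hypothesis \ref{H2} holds, with any value of $\cD$, then also
\[
\PP(\|u\|\le\eps)\le\exp\left(-\frac{\mathbf C_1T}{(1+\cD^2)\eps^{\nu_*}}\right).
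\]
\item[(b)] There is $\kappa=\kappa(d,\alpha,\beta,\Lambda)\in(0,\infty)$ with the following property. If $\sigma_0$ is continuous and $\omega(\eps)=o(\eps^{(d-\beta)/(\alpha-\beta)})$, then
\[
\lim_{\eps\downarrow0}\eps^\nu\log\PP(\|u\|\le\eps)=-\kappa\int_0^T\!\!\int_{\T^d}\sigma(t,x,0)^\nu\,dx\,dt .
\]
\item[(c)] Let $d>\alpha$ and $\cD>0$. There is a continuous $\sigma$ with values in $[1,3]$, independent of $x$ and satisfying Hypothesis \ref{H2}, for which
\[
\lim_{\eps\downarrow0}\frac{\log(-\log\PP(\|u\|\le\eps))}{\log(1/\eps)}=\nu_*=\frac{4\alpha}{\alpha-\beta}<\nu .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] We have $\nu_*=\nu$ exactly when $d=1$ or $d=\alpha=2$. In these cases the bounds match for every Lipschitz coefficient. For $d>\alpha$, the exponent $\nu$ is attained by $\sigma\equiv1$ and $\nu_*$ by the coefficient in (c). So neither exponent can be improved under Hypotheses \ref{H1} and \ref{H2}. In all cases $\nu_*>\nu_1$.
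\item[(b)] For white noise, the first two bounds in (a) match with no regularity of $\sigma$ at all. For the scalar equation without drift on the circle, this removes the smallness condition of \cite{AJM} and the gap present in \cite{Han}.
\item[(c)] The condition on $\omega$ in (b) holds for every Lipschitz coefficient when $d=1$, for every continuous coefficient when the noise is white, and for additive noise in every dimension.
\item[(d)] The lower bound stated in \cite[Theorem 2.1(a)]{Chen25} has exponent $(4\alpha-2\beta)/(\alpha-\beta)$. Ours is better when $\alpha-\beta>1$. When $\alpha-\beta<1$, that bound contradicts our upper bound, even for $\sigma\equiv1$, and so cannot hold as stated. For example, at $(\alpha,\beta)=(3/2,3/4)$ its exponent is $6$, whereas $\nu=20/3$. Our proofs do not rely on \cite{Chen25}.
\item[(e)] We do not compute $\kappa$. For a general Lipschitz coefficient, such as $\sigma=\sigma(u)$, we do not determine the constant when $d=\alpha=2$, or the position of the exponent in $[\nu_*,\nu]$ when $d>\alpha$.
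\end{enumerate}
\end{remark}

We now describe the proof. As in \cite{AJM,Chen25}, the lower bound comes from a change of measure. However, we do not freeze the coefficient. We confine $u$ by a feedback drift that acts on all dyadic scales and uses only the bounds on $\sigma$. The fine scales are expensive but rarely active, so the coarsest scale determines the cost. For the upper bound we apply It\^o's formula to a smoothed $L^2$ norm, and compare with a Gaussian field after removing the low frequencies of the noise.

The constant $\kappa$ comes from subadditivity and the Gaussian correlation inequality. These are the tools used for one-parameter processes in \cite{LiLinde,Li}. To transfer $\kappa$ to $u$, we smooth a nearly optimal control for the Gaussian field and correct the error with the feedback drift. The reverse inequality uses the covering argument of Kuelbs and Li \cite{KuelbsLi}. In (c), a spatially constant drift oscillates in resonance with $\sigma$. This produces a restoring force at every point while shifting only one Fourier mode of the noise.

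Section \ref{key} states the key proposition and deduces the theorem. Section \ref{prelim} contains the preliminary estimates, and Section \ref{proofs} proves the proposition. Constants $c,C>0$ may change from line to line. They depend only on the parameters listed in Theorem \ref{thm}(a), unless further dependence is indicated.

\section{Key Proposition}\label{key}
The spatial scale that corresponds to height $\eps$ is
\[
r=\eps^{1/H},\qquad\text{so that}\qquad \eps^2=r^{\alpha-\beta},\quad \eps^{-\nu}=r^{-\alpha-d}.
\]
Write $\Psi(X,\eps)=-\log\PP(\|X\|\le\eps)$, and let $G$ be the solution for $\sigma\equiv1$. The symbol $\iint$ denotes integration over $[0,T]\times\T^d$, unless another time interval is specified.

\begin{proposition}\label{prop}
Assume Hypothesis \ref{H1}. In \textup{(a)} and \textup{(b)}, let $r^\alpha\le c(T\wedge1)$ with $c$ small enough.
\begin{enumerate}
\item[(a)] $\Psi(u,\eps)\le CTr^{-\alpha-d}$.
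\item[(b)] $\Psi(u,\eps)\ge cTr^{-\alpha}\min\{r^{-d},\,r^{-\beta}\omega(\eps)^{-2}\}$.
\item[(c)] There is $\kappa\in(0,\infty)$ such that $\eps^\nu\Psi(wG,\eps)\to\kappa\iint w^\nu$ for every $T>0$ and every continuous $w>0$ on $[0,T]\times\T^d$.
\item[(d)] If $\sigma_0$ is continuous and $\omega(\eps)\to0$, then $\limsup\eps^\nu\Psi(u,\eps)\le\kappa\iint\sigma_0^\nu$.
\item[(e)] If $\sigma_0$ is continuous and $\omega(\eps)=o(r^{(d-\beta)/2})$, then $\liminf\eps^\nu\Psi(u,\eps)\ge\kappa\iint\sigma_0^\nu$.
\item[(f)] Let $0<\cD\le1$. Let $\varphi$ be smooth, with $|\varphi|,|\varphi'|\le1$ and $\varphi(v)=v$ for $|v|\le1/2$. If
\[
\sigma(t,x,v)=2+\Theta(t)\varphi(v),\qquad\Theta(t)=\frac\cD2\sum_{j\ge1}\frac{\cos(2^jt)}{j^2},
\]
then $\Psi(u,\eps)=O(\eps^{-2\alpha/H-\delta})$ for every $\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
The lower bound in (a) is Proposition \ref{prop}(a). The two upper bounds follow from Proposition \ref{prop}(b), using $\omega\le\cC_2$ for the first and $\omega(\eps)^2\le\cD^2r^{\alpha-\beta}$ for the second. Part (b) follows from Proposition \ref{prop}(d) and (e), since $r^{(d-\beta)/2}=\eps^{(d-\beta)/(\alpha-\beta)}\le1$. For (c), we may assume $\cD\le1$. The coefficient in Proposition \ref{prop}(f) has $|\Theta|\le\cD$, so it satisfies both hypotheses. Since $\nu_*=2\alpha/H$ when $d>\alpha$, the limit follows from that proposition and part (a).
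\end{proof}

\section{Preliminaries}\label{prelim}
We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, and $[X]_p=(\E|X|^p)^{1/p}$. For $z=(t,x)$ and $z'=(t',x')$, put $\rho(z,z')=|t-t'|^{1/\alpha}+|x-x'|$. Finally, let
\[
\|f\|_\Lambda^2=\sum_nq(n)|\hat f(n)|^2,\qquad\|g\|_\cH^2=\sum_n\frac{|\hat g(n)|^2}{q(n)},\qquad\cE_t(g)=\int_0^t\|g(s)\|_\cH^2\,ds .
\]
Since $\Lambda\ge0$, the inequality $|f|\le g$ implies $\|f\|_\Lambda\le\|g\|_\Lambda$.

\subsection{Heat Kernel Estimates}
The kernel $\bar p_t$ is the periodization of $t^{-d/\alpha}p(t^{-1/\alpha}\cdot)$, where $p$ is the symmetric $\alpha$-stable density. The functions $\nabla p$, $x\cdot\nabla p$ and $|x|^Hp$ are integrable; see \cite{BJ} for $\alpha<2$. Scaling therefore gives
\begin{equation}\label{hk1}
\|\bar p_{t+h}(\cdot+y)-\bar p_t\|_1\le C\left(\frac{|y|}{t^{1/\alpha}}+\frac ht\right),\qquad\int|y|^H\bar p_t(y)\,dy\le Ct^{H/\alpha}.
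\end{equation}
From the Fourier series we get
\begin{equation}\label{hk2}
\|\bar p_t\|_\infty\le C(1+t^{-d/\alpha}),\qquad\|\bar p_t\|_\Lambda^2=\|\Lambda*\bar p_{2t}\|_\infty\asymp1+t^{-\beta/\alpha}.
\end{equation}
Hence, for bounded $\varsigma$,
\begin{equation}\label{hk3}
\|\varsigma\,\bar p_t(x-\cdot)\|_\Lambda^2\le C(1+t^{-\beta/\alpha})\|\varsigma\|_\infty\int|\varsigma(y)|\bar p_t(x-y)\,dy .
\end{equation}

For $\lambda\ge0$ define
\[
R_\lambda f(t)=\int_0^te^{-\lambda(t-s)}P_{t-s}f(s)\,ds,\qquad D_\lambda f=f-\lambda R_\lambda f .
\]
The operator $\lambda R_\lambda$ is positivity preserving. It is a contraction on every $L^p([0,\tau]\times\T^d)$ and on $L^2([0,\tau];\cH)$. The resolvent identity gives
\begin{equation}\label{res}
D_\lambda R_0=R_0D_\lambda=R_\lambda,\qquad D_\lambda-D_\mu=(\mu-\lambda)R_\lambda D_\mu=(\mu-\lambda)R_\mu D_\lambda .
\end{equation}

\begin{lemma}\label{det}
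Let $f$ be bounded and measurable on $[0,\tau]\times\T^d$, and let $w=R_\lambda f$. All suprema and integrals below are over this set.
\begin{enumerate}
\item[(i)] If $\lambda\ge1$ and $p>1+d/\alpha$, then
\[
|w(t,x)-w(t,y)|\le C\lambda^{-1+1/\alpha}|x-y|\sup|f|,\qquad\sup|w|\le C_p\lambda^{-1+(1+d/\alpha)/p}\|f\|_{L^p}.
\]
\item[(ii)] $\iint fw\ge0$.
\item[(iii)] If $b\ge0$ and $f\le0$ wherever $w>b$, then $w\le b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound in (i) follows from \eqref{hk1} and $\alpha>1$. The second follows from H\"older's inequality and \eqref{hk2}.

By Fourier series, $\partial_tw$ and $Lw$ lie in $L^2$, and $\partial_tw+Lw+\lambda w=f$. Testing against $w$ gives (ii). For (iii), note that $P_t(w-b)\le P_t(w-b)_+$ and that $P_t$ is an $L^2$ contraction. Hence $\langle(w-b)_+,Lw\rangle\ge0$. Testing against $(w-b)_+$ now shows that $\|(w(t)-b)_+\|_2$ is nonincreasing, and it vanishes at $t=0$.
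\end{proof}

\subsection{Noise Term Estimates}
For a predictable field $\varsigma$ with $|\varsigma|\le\eta$, where $\eta$ is a constant, let
\[
R_\lambda(\varsigma\dot F)(t,x)=\int_0^t\!\!\int e^{-\lambda(t-s)}\bar p_{t-s}(x-y)\varsigma(s,y)F(ds\,dy),\qquad N_\varsigma=R_0(\varsigma\dot F).
\]
Thus $G=N_1$. By the stochastic Fubini theorem, $D_\lambda N_\varsigma=R_\lambda(\varsigma\dot F)$. Burkholder's inequality and \eqref{hk2} give
\begin{equation}\label{mom}
[R_\lambda(\varsigma\dot F)(z)]_p\le C_p\,\eta\,\lambda^{-H/\alpha},\qquad\lambda\ge1,\ p\ge2 .
\end{equation}

\begin{lemma}\label{inc}
Let $z,z'\in[0,T]\times\T^d$ and $\rho=\rho(z,z')$.
\begin{enumerate}
\item[(i)] $[N_\varsigma(z)-N_\varsigma(z')]_p\le C_{p,T}\,\eta\,\rho^H$. In particular, $N_\varsigma$ has a continuous version.
\item[(ii)] If $\sigma_1(t,x)$ is deterministic and Lipschitz, and $X=N_{\sigma_1}-\sigma_1G$, then $[X(z)-X(z')]_2/\rho^H$ is bounded and tends to $0$ uniformly as $\rho\to0$.
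\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=(t,x)$ and $z'=(t+h,x')$ with $h\ge0$. Put $\Delta_v=\bar p_{v+h}(x'-\cdot)-\bar p_v(x-\cdot)$. Since $\Delta_v=P_{v/2}\Delta_{v/2}$, the bounds \eqref{hk1} and \eqref{hk2} give
\[
\big\||\Delta_v|\big\|_\Lambda\le\|\bar p_{v/2}\|_\Lambda\|\Delta_{v/2}\|_1\le C_T\,\rho\,v^{-(\beta+2)/(2\alpha)},\qquad\rho^\alpha\le v\le T .
\]
Fix $A\ge1$. The noise before time $t-A\rho^\alpha$ contributes at most $C_T\eta^2A^{1-(\beta+2)/\alpha}\rho^{2H}$ to the quadratic variation of the increment. The later noise contributes at most
\[
C_T\eta^2\int_0^{(A+1)\rho^\alpha}v^{-\beta/\alpha}dv=C_{T,A}\eta^2\rho^{2H}
\]
to that of each of $N_\varsigma(z)$ and $N_\varsigma(z')$. Taking $A=1$ proves (i).

For (ii), put $\varsigma=\sigma_1-\sigma_1(z)$. Then
\[
X(z')-X(z)=N_\varsigma(z')-N_\varsigma(z)+(\sigma_1(z)-\sigma_1(z'))G(z').
\]
The last term is $O(\rho)$ in $L^2$, and $H<1$. For fixed $A$, \eqref{hk3} and the uniform continuity of $\sigma_1$ show that the later noise now contributes $o(\rho^{2H})$. Let $A\to\infty$, noting that $\beta+2>\alpha$.
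\end{proof}

\begin{lemma}\label{sup}
Let $\Xi$ be a continuous random field with $\Xi(0,\cdot)=0$, and let $\tau\le T$ be a random time. Let $0<a<1$, $pa>1+d/\alpha$ and $\lambda\ge1$. Suppose that $[\one_{t<\tau}D_\mu\Xi(t,x)]_p\le B\mu^{-a}$ for all $t,x$ and all $\mu\ge\lambda$. Then
\[
\E\sup_{t\le\tau,\,x}|D_\lambda\Xi(t,x)|^p\le C_{p,a}TB^p\lambda^{1+d/\alpha-pa}.
\]
\end{lemma}
\begin{proof}
We have $D_\mu\Xi\to0$ uniformly as $\mu\to\infty$. So \eqref{res} gives $D_\lambda\Xi=\sum_{k\ge0}2^k\lambda R_{2^{k+1}\lambda}D_{2^k\lambda}\Xi$. By Lemma \ref{det}(i), the supremum of the $k$th term has $p$th moment norm at most $C_pT^{1/p}B(2^k\lambda)^{-a+(1+d/\alpha)/p}$. Sum over $k$.
\end{proof}

For $\mu\ge1$ put $M_\varsigma=P_{1/\mu}R_\mu(\varsigma\dot F)$. It\^o's formula in $L^2(\T^d)$ gives
\begin{equation}\label{ito}
\|M_\varsigma(T)\|_2^2+2\int_0^T\langle M_\varsigma,(L+\mu)M_\varsigma\rangle\,dt=\iint\|\varsigma(t)\bar p_{1/\mu}(x-\cdot)\|_\Lambda^2\,dx\,dt+\mathcal N_T .
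\end{equation}
Here $\mathcal N$ is the martingale with integrand $2\varsigma P_{1/\mu}M_\varsigma$. Since $q$ is bounded,
\begin{equation}\label{qv}
\langle\mathcal N\rangle_T\le C_1\eta^2\iint M_\varsigma^2 .
\end{equation}

\begin{lemma}\label{tail}
If $y\ge CT\eta^2\mu^{-2H/\alpha}$, then $\PP(\iint M_\varsigma^2\ge y)\le\exp(-c\mu^2y/\eta^2)$.
\end{lemma}
\begin{proof}
Write $I=\iint M_\varsigma^2$. By \eqref{ito} and \eqref{hk2}, $2\mu I\le CT\eta^2\mu^{\beta/\alpha}+\mathcal N_T$. So $I\ge y$ implies $\mathcal N_T\ge\mu I$. With $\zeta=\mu/(C_1\eta^2)$, it then implies $\zeta\mathcal N_T-\frac12\zeta^2\langle\mathcal N\rangle_T\ge\frac12\zeta\mu y$. The exponential of the left side has mean at most $1$.
\end{proof}

Let $\gamma$ be a predictable $\cH$-valued process with $\cE_T(\gamma)$ bounded by a constant. By Girsanov's theorem \cite{DZ}, there is a measure $\Q$, equivalent to $\PP$, under which $\dot W=\dot F-\gamma$ is a noise with the original covariance. We call $\Q$ the measure with drift $\gamma$.

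\begin{lemma}\label{gir}
Let $\tau\le T$ be a stopping time, and let $\cE=\E^\Q\cE_\tau(\gamma)$. If $B\subset\{\tau=T\}$ and $\Q(B)\ge1/2$, then
\[
-\log\PP(B)\le1+\frac{\cE/2+\sqrt\cE}{\Q(B)}.
\]
\end{lemma}
\begin{proof}
On $B$ we have $d\PP/d\Q=\exp(-\int_0^\tau\langle\gamma,dW\rangle_\cH-\frac12\cE_\tau(\gamma))$. The stochastic integral has second moment $\cE$ under $\Q$. Apply Jensen's inequality under $\Q(\cdot\mid B)$.
\end{proof}

\subsection{Gaussian Estimates}
We use four known results.
\begin{enumerate}
\item \emph{Anderson's inequality} \cite{Anderson}. Translating a symmetric convex set does not increase its measure under a centered Gaussian law.
\item \emph{The Gaussian correlation inequality} \cite{Royen,LM}. Closed symmetric convex sets are positively correlated under a centered Gaussian law. In particular, jointly centered Gaussian continuous fields satisfy
\begin{equation}\label{gci}
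\Psi(X_1+X_2,\eps_1+\eps_2)\le\Psi(X_1,\eps_1)+\Psi(X_2,\eps_2).
\end{equation}
\item \emph{The Cameron--Martin bound} \cite{Ledoux}. For deterministic $h$,
\[
\PP(\|G-R_0h\|\le\eps)\ge e^{-\cE_T(h)/2}\,\PP(\|G\|\le\eps).
\]
\item \emph{The variational formula} (\cite{BoD}, and \cite[Theorem 3.6]{BuD} in infinite dimensions). For a bounded Borel functional $V$ of the noise,
\begin{equation}\label{BD}
-\log\E e^{-V(\dot F)}=\inf_k\E\left[V(\dot F+k)+\tfrac12\cE_T(k)\right].
\end{equation}
The infimum is over $\cH$-valued processes that are predictable for the augmented filtration of $F$.
\end{enumerate}
The next lemma is a variant of Talagrand's chaining bound; see \cite[Section 7]{Ledoux}.

\begin{lemma}\label{negl}
Given $T,C_0,\delta>0$, there is $\theta>0$ with the following property. Let $\eps>0$, and let $X$ be a continuous centered Gaussian field on $[0,T]\times\T^d$ with $X(0,0)=0$. Suppose that
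\[
[X(z)-X(z')]_2\le C_0\rho(z,z')^H\ \text{ for all }z,z',\qquad[X(z)-X(z')]_2\le\theta\eps\ \text{ if }\rho(z,z')\le r/\theta .
\]
Then $\Psi(X,\delta\eps)\le\delta\eps^{-\nu}$.
\end{lemma}
\begin{proof}
For every $\ell>0$ there is an $\ell$-net for $\rho$ that consists of the origin and at most $C_T\ell^{-\alpha-d}$ other points. For $k\in\Z$, take such a net with $\ell=(2^{-k}\eps/C_0)^{1/H}$. If $2^{-k}\ge\theta$, replace this radius by $r/\theta$ when that is larger. The number $n_k$ of points other than the origin then satisfies
\[
\eps^\nu n_k\le C_{T,C_0}2^{k\nu}\quad\text{for all }k,\qquad\eps^\nu n_k\le C_T\theta^{\alpha+d}\quad\text{if }2^{-k}\ge\theta .
\]
Link each of these points to a nearest point of net $k-1$. The increment of $X$ along the link has standard deviation at most $2^{1-k}\eps$. Suppose that, for every $k$, all these increments are at most $\delta\eps2^{-|k|/2}/6$ in absolute value. Every chain of links ends at the origin, so $\|X\|\le\delta\eps$ by continuity. The correlation inequality therefore gives
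\[
\Psi(X,\delta\eps)\le\sum_{k\in\Z}n_k\pi_k,\qquad\pi_k=-\log\PP\big(|\xi|\le\delta2^{k-|k|/2}/12\big),
\]
with $\xi$ standard normal. We have $\pi_k=O(|k|)$ as $k\to-\infty$, and $\pi_k$ decays doubly exponentially as $k\to\infty$. Thus $\sum2^{k\nu}\pi_k<\infty$. Let $\theta\to0$ and use dominated convergence.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{proofs}
From now on, $\sigma$ also denotes the random field $\sigma(t,x,u(t,x))$. We first construct the drift used in parts (a) and (d).

\subsection*{The feedback drift}
Let $a=H/(2\alpha)$ and $c_*=1-2^{-a/2}$. Given $\eta>0$, $\lambda\ge1$ and an integer $J\ge1$, set $\lambda_0=0$ and $\lambda_j=2^j\lambda$ for $j\ge1$. For $j\ge0$, set
\[
\eta_j=c_*2^{-ja/2}\eta,\qquad b_j=\frac{\lambda_{j+1}\eta_j}{c_*\cC_1},\qquad\ell_j=c_{**}\lambda_{j+1}^{-1/\alpha}.
\]
The constant $c_{**}\le1/4$ is chosen below. Note that $\sum_{i\ge j}\eta_i=\eta_j/c_*$.

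Fix a smooth probability density $\psi$ supported in the unit ball, and put $\psi_j=\ell_j^{-d}\psi(\cdot/\ell_j)$. Fix an odd, nondecreasing, Lipschitz function $\phi$ that equals $0$ on $[0,1/4]$ and $1$ on $[1/2,\infty)$.

Let $U$ be a continuous adapted field with $U(0,\cdot)=0$. The \emph{feedback} for $U$ is $g=\sum_{0\le j<J}g_j$, where
\begin{equation}\label{fb}
g_j=-b_j\,\psi_j*\phi(w_j/\eta_j),\qquad w_j=Y_j-Y_{j+1},\qquad Y_j=D_{\lambda_j}U-R_{\lambda_j}\Big(\sigma\sum_{i<j}g_i\Big).
\end{equation}
For each sample point, this is a Volterra system for $(g_j)$ with a Lipschitz nonlinearity in $C(\T^d)$. Picard iteration gives a unique continuous adapted solution. The same is true if $U$ depends on $g$ through $U=U^0+\mathcal Vg$, where $\mathcal V$ is linear and $\|\mathcal Vg(t)\|_\infty\le C\int_0^t\|g(s)\|_\infty ds$. Since
\begin{equation}\label{gH}
\|g_j\|_\cH\le Cb_j\ell_j^{-(d-\beta)/2}\|\phi(w_j/\eta_j)\|_2,
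\end{equation}
the energy $\cE_T(g)$ is bounded by a constant. Put $\Xi=U-R_0(\sigma g)$. By \eqref{res},
\begin{equation}\label{Yj}
Y_j=D_{\lambda_j}\Xi+R_{\lambda_j}\Big(\sigma\sum_{j\le i<J}g_i\Big),\qquad Y_0=U,\qquad Y_J=D_{\lambda_J}\Xi .
\end{equation}

\begin{lemma}\label{feed}
There are constants $c_{**}$, $p$ and $C$ for which the following holds. Let $\delta>0$ and $J\ge J_0(\delta,\lambda,T)$. Suppose that, under some probability measure $\Q$ and for some stopping time $\tau\le T$,
\begin{equation}\label{input}
[\one_{t<\tau}D_\mu\Xi(t,x)]_p\le\eta(\lambda/\mu)^a\qquad\text{for all }t,x\text{ and all }\mu\ge\lambda .
\end{equation}
Then there is a stopping time $\tau'\le\tau$ such that
\[
\Q(\tau'<\tau)\le\delta,\qquad|U|\le\eta\ \text{ on }[0,\tau']\times\T^d,\qquad\E^\Q\cE_{\tau'}(g)\le CT\eta^2\lambda^{2+(d-\beta)/\alpha}.
\]
\end{lemma}
\begin{proof}
Let $\tau'=\tau\wedge\inf\{t:\|Y_J(t)\|_\infty\ge\eta_J\}$.

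\emph{Step 1: confinement.} By \eqref{res} and \eqref{Yj},
\begin{equation}\label{wj}
w_j=R_{\lambda_j}\big[(\lambda_{j+1}-\lambda_j)Y_{j+1}+\sigma g_j\big]=R_{\lambda_{j+1}}\big[(\lambda_{j+1}-\lambda_j)Y_j+\sigma g_j\big].
\end{equation}
Let $t_*$ be the minimum of $\tau'$ and the first time at which $\|w_j\|_\infty=\eta_j$ for some $j<J$. On $[0,t_*]$ we have $|Y_j|\le\eta_j/c_*$ for all $j\le J$. So the second bracket in \eqref{wj} is at most $C\lambda_{j+1}\eta_j$ in absolute value. By Lemma \ref{det}(i), we can fix $c_{**}$ so that, on $[0,t_*]$,
\begin{equation}\label{osc}
|w_j(t,x)-w_j(t,y)|\le\eta_j/8\qquad\text{if }|x-y|\le\ell_j .
\end{equation}
If $w_j(t,x)>3\eta_j/4$, then \eqref{osc} gives $g_j(t,x)=-b_j$. At such a point the first bracket in \eqref{wj} is at most $\lambda_{j+1}\eta_j/c_*-\cC_1b_j=0$. Lemma \ref{det}(iii), applied to $w_j$ and likewise to $-w_j$, gives $|w_j|\le3\eta_j/4$ on $[0,t_*]$. Hence $t_*=\tau'$, and $|U|=|Y_0|\le\eta$ up to this time.

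\emph{Step 2: the fine scales are rarely active.} In this step, integrals are over $[0,\tau']\times\T^d$. Put $\phi_j=\phi(w_j/\eta_j)$ and $A_j=\E^\Q\iint|\phi_j|\le T$.

Suppose that $\phi_j(t,\cdot)$ is nonzero somewhere in the ball of radius $\ell_j$ about $x$. By \eqref{osc}, $|w_j(t,x)|>\eta_j/8$ and $w_j(t,\cdot)$ has constant sign on that ball. Therefore
\begin{equation}\label{sign}
w_jg_j\le-\frac{\eta_j}8|g_j|,\qquad\iint|g_j|=b_j\iint|\phi_j| .
\end{equation}
For $1\le j<J$, use \eqref{Yj} to write $w_j=y_j+e_j+R_{\lambda_j}(\sigma g_j)$, where
\[
y_j=(D_{\lambda_j}-D_{\lambda_{j+1}})\Xi,\qquad e_j=(R_{\lambda_j}-R_{\lambda_{j+1}})\Big(\sigma\sum_{j<i<J}g_i\Big).
\]
Multiply by $\sigma g_j$ and integrate. By Lemma \ref{det}(ii) and \eqref{sign},
\[
\frac{\eta_j}8\iint\sigma|g_j|\le\iint(|y_j|+|e_j|)\,\sigma|g_j| .
\]
Insert $|y_j|\le\eta_j/16+(16/\eta_j)^{p-1}|y_j|^p$ and absorb the first term. In the remaining terms use $|g_j|\le b_j$. This gives
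\[
\frac{\cC_1}{\cC_2}\iint|\phi_j|\le\iint\left(\frac{16|y_j|}{\eta_j}\right)^p+\frac{16}{\eta_j}\iint|e_j| .
\]
By \eqref{input}, $[\one_{t<\tau}y_j]_p/\eta_j\le(2/c_*)2^{-ja/2}$. Also $\iint|e_j|\le\cC_2\lambda_j^{-1}\sum_{i>j}b_i\iint|\phi_i|$, and $b_i/(\lambda_j\eta_j)\le C2^{i-j}$. Writing $m=pa/2$, we obtain
\[
A_j\le C_pT2^{-jm}+C'\sum_{j<i<J}2^{i-j}A_i,
\]
where $C'$ does not depend on $p$. Fix $p$ so large that $m>2+d/\alpha$ and $C'\sum_{k\ge1}2^{k(1-m)}\le1/2$. Downward induction on $j$ gives $A_j\le2C_pT2^{-jm}$. We may assume $C_p\ge1$, so this also holds for $j=0$.

\emph{Step 3: the cost and the stopping time.} By \eqref{gH}, Minkowski's inequality and $\phi_j^2\le|\phi_j|$,
\[
\big(\E^\Q\cE_{\tau'}(g)\big)^{1/2}\le C\sum_{j<J}b_j\ell_j^{-\frac{d-\beta}2}A_j^{1/2}\le C\sqrt T\,\eta\,\lambda^{1+\frac{d-\beta}{2\alpha}}\sum_{j\ge0}2^{j\left(1+\frac{d-\beta}{2\alpha}-\frac m2\right)}.
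\]
The last series converges. Finally, Lemma \ref{sup} with $B=\eta\lambda^a$, applied at $\lambda_J$, and Markov's inequality give
\[
\Q(\tau'<\tau)\le CT\lambda^{1+d/\alpha}2^{-J(m-1-d/\alpha)}.
\]
This is at most $\delta$ when $J\ge J_0(\delta,\lambda,T)$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop}(a)}
Take $U=u$, $\eta=\eps$, $\lambda=Kr^{-\alpha}$, $\tau=T$ and $\delta=1/2$, with $K\ge1$. Let $g$ be the feedback, and let $\Q$ be the measure with drift $g$. Then $\Xi=R_0(\sigma\dot W)$. By \eqref{mom} under $\Q$, for $\mu\ge\lambda$,
\[
[D_\mu\Xi(z)]_p\le C\mu^{-2a}\le CK^{-2a}\eps(\lambda/\mu)^a .
\]
So \eqref{input} holds if $K$ is a large constant. By Lemma \ref{feed}, the event $B=\{\tau'=T\}$ has $\Q(B)\ge1/2$ and is contained in $\{\|u\|\le\eps\}$. Moreover,
\[
\E^\Q\cE_{\tau'}(g)\le CT\eps^2r^{-2\alpha-(d-\beta)}=CTr^{-\alpha-d}.
\]
Since $Tr^{-\alpha-d}\ge1$, Lemma \ref{gir} completes the proof.\qed

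\subsection*{Proof of Proposition \ref{prop}(b)}
Take $\mu=c_0r^{-\alpha}$, with $c_0$ a small constant. Then
\begin{equation}\label{mu}
\mu^{\beta/\alpha-1}=\mu^{-2H/\alpha}=c_0^{-2H/\alpha}\eps^2 .
\end{equation}
By the restriction on $r$, we may assume that $\mu$ and $\mu T$ are large. On the event $B=\{\|u\|\le\eps\}$, the field $M_\sigma=P_{1/\mu}D_\mu u$ satisfies $|M_\sigma|\le2\eps$ and $\langle M_\sigma,LM_\sigma\rangle\le4\mu\eps^2$.

\emph{Step 1: a bound for every $\sigma$.} On $B$, the left side of \eqref{ito} with $\varsigma=\sigma$ is at most $20\mu T\eps^2$. Since $\sigma\ge\cC_1$ and $\Lambda\ge0$, the integral on the right is at least $cT\mu^{\beta/\alpha}$. By \eqref{mu} and \eqref{qv}, if $c_0$ is small then $B$ implies
\[
\mathcal N_T\le-\tfrac c2T\mu^{\beta/\alpha},\qquad\langle\mathcal N\rangle_T\le CT\eps^2 .
\]
The exponential martingale inequality gives $\Psi(u,\eps)\ge cT\mu^{2\beta/\alpha}\eps^{-2}\ge c'Tr^{-\alpha-\beta}$. This proves (b) whenever $\omega(\eps)$ exceeds a fixed positive constant.

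\emph{Step 2: the Gaussian part.} Split $F$ into two independent noises, carrying the modes $|n|<\theta\mu^{1/\alpha}$ and $|n|\ge\theta\mu^{1/\alpha}$. This splits $M_{\sigma_0}$ into independent Gaussian fields $M^{\rm lo}$ and $M^{\rm hi}$. For $t\ge1/\mu$, \eqref{hk2} gives $\E M_{\sigma_0}(t,x)^2\ge c\mu^{\beta/\alpha-1}$. The Fourier coefficients of $\sigma_0(s,\cdot)\bar p_v(x-\cdot)$ are bounded by $\cC_2$. So, when $\theta\mu^{1/\alpha}\ge1$,
\[
\E M^{\rm lo}(t,x)^2\le\frac{\cC_2^2}\mu\sum_{|n|<\theta\mu^{1/\alpha}}q(n)\le C\theta^\beta\mu^{\beta/\alpha-1}.
\]
Fix a small $\theta$, independently of $c_0$. The covariance operator of $M^{\rm hi}$ on $L^2([0,T]\times\T^d)$ then has trace $\mathrm{Tr}\ge cT\mu^{\beta/\alpha-1}$. Its eigenvalues $e_i$ are at most
\[
b:=\cC_2^2\mu^{-2}\sup_{|n|\ge\theta\mu^{1/\alpha}}q(n)\le C\mu^{-2-(d-\beta)/\alpha}.
\]
Hence $\E\exp(-\frac1{2b}\iint(M^{\rm hi})^2)=\prod_i(1+e_i/b)^{-1/2}\le e^{-\mathrm{Tr}/(4b)}$. By \eqref{mu}, we have $9T\eps^2\le\mathrm{Tr}/4$ if $c_0$ is small. We now fix $c_0$. Anderson's and Markov's inequalities give
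\[
\PP\Big(\iint M_{\sigma_0}^2\le9T\eps^2\Big)\le\PP\Big(\iint(M^{\rm hi})^2\le\tfrac14\mathrm{Tr}\Big)\le e^{-\mathrm{Tr}/(8b)}\le\exp(-cTr^{-\alpha-d}).
\]

\emph{Step 3: the remainder.} Put
\begin{equation}\label{st}
\tilde\sigma=(\sigma-\sigma_0)\one_{t\le\tau},\qquad\tau=T\wedge\inf\{t:\|u(t)\|_\infty>\eps\}.
\end{equation}
Then $|\tilde\sigma|\le\omega(\eps)$, and $M_\sigma=M_{\sigma_0}+M_{\tilde\sigma}$ on $B$. So $B$ implies that $\iint M_{\sigma_0}^2\le9T\eps^2$ or $\iint M_{\tilde\sigma}^2\ge T\eps^2$. If $\omega(\eps)$ is below a small constant, Lemma \ref{tail} applies with $y=T\eps^2$. It gives
\[
\PP(B)\le\exp(-cTr^{-\alpha-d})+\exp\big(-cTr^{-\alpha-\beta}\omega(\eps)^{-2}\big).
\]
Both exponents are large, so (b) follows.\qed

\subsection*{Proof of Proposition \ref{prop}(c)}
From here on, constants may also depend on $T$. By monotonicity in $w$, it suffices to treat a step function that takes values $w_i>0$ on finitely many boxes $B_i$ partitioning $[0,T]\times\T^d$. Let $\bar w=1\vee\max_iw_i$ and $0<\delta<1$.

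\emph{Step 1: approximation by a field with finite range.} Let $\chi\in C_c^\infty(\R^d\setminus\{0\})$ be even, with $0\le\chi\le1$ and $\chi=1$ on $\{1/A\le|\xi|\le A\}$. Define $G^\chi$ by multiplying the $n$th Fourier mode of $G$ by $\chi(rn)$. The modes are orthogonal, so the increments of $G-G^\chi$ have variances no larger than those of $G$. They thus satisfy the first condition of Lemma \ref{negl}, with $C_0$ independent of $\chi$.

At distance $\rho$, a mode $n\ne0$ contributes at most $Cq(n)|n|^{-\alpha}(1\wedge|n|\rho)^\alpha$ to the variance of an increment of $G$. The zero mode contributes at most $C\rho^\alpha$. So for $\rho\le r/\theta$, an increment of $G-G^\chi$ has variance at most
\[
C\rho^\alpha\big(1+(Ar)^{-\beta}\big)+C(r/A)^{\alpha-\beta}\le C\eps^2\big(\theta^{-\alpha}(r^\beta+A^{-\beta})+A^{\beta-\alpha}\big).
\]
For any given $\theta$, this is at most $\theta^2\eps^2$ if $A$ is large and $\eps$ is small.

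Now rescale. By Poisson summation,
\begin{equation}\label{ker}
\eps^{-1}G^\chi(r^\alpha t,rx)=\int_0^t\!\!\int\cK^{\rm per}(t-v,x-y)\,\mathcal W(dv\,dy).
\end{equation}
Here $\mathcal W$ is a space-time white noise over the torus of side $1/r$, and $\cK^{\rm per}$ is the periodization of the kernel $\cK$ given by
\[
\hat\cK(t,\xi)=\sqrt{c_2}\,\chi(\xi)|\xi|^{(\beta-d)/2}e^{-t|2\pi\xi|^\alpha},\qquad t\ge0 .
\]
The kernel $\cK$ does not depend on $\eps$. It decays rapidly in $(t,x)$, together with its derivatives. Given $\theta'>0$, use a smooth cutoff to write $\cK=\cK_1+\cK_2$, where $\cK_1$ is supported in some $[0,A']\times[-A',A']^d$ and
\[
|\cK_2|+|\nabla_{t,x}\cK_2|\le\theta'(1+t+|x|)^{-d-2},\qquad t>0 .
\]
Extend these kernels by zero to $t<0$. Uniformly in $r\le1$, the function $\cK_2^{\rm per}$ has $L^2$ norm at most $C\theta'$. Translation by $(h,y)$ with $|h|,|y|\le1$ changes it by at most $C\theta'(|y|+|h|^{1/2})$ in $L^2$.

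Define $Y$ by \eqref{ker}, with $Y$ in place of $G^\chi$ and $\cK_1$ in place of $\cK$. Since $H\le\alpha/2\le1$, the increments of $G^\chi-Y$ have standard deviation at most $C\theta'\min(\eps,\rho^H)$. Apply Lemma \ref{negl} to $G-G^\chi$ and to $G^\chi-Y$, and use \eqref{gci}. We conclude that $\cK_1$ can be chosen so that, for all small $\eps$,
\begin{equation}\label{GY}
\Psi(G-Y,\delta\eps/\bar w)\le\delta\eps^{-\nu},
\end{equation}
with the supremum taken over times in $[0,T\vee1]$.

\emph{Step 2: the limit for $Y$.} Let $Y^\infty$ be the stationary field obtained by convolving $\cK_1$ with white noise on $\R^{1+d}$. Put
\[
f_n(b)=-\log\PP\Big(\sup_{[0,n]^{1+d}}|Y^\infty|\le b\Big)<\infty,\qquad\Gamma_\delta(b)=\inf_{n\ge1}\frac{f_n(b)}{n^{1+d}}.
\]
After rescaling, $B_i$ has volume $|B_i|\eps^{-\nu}$, and all its sides tend to infinity. For small $r$, on a cube of side $n$ lying after time $A'$, the rescaled field $Y$ has the law of $Y^\infty$. On an earlier cube it has that law once an independent centered Gaussian field is added. By Anderson's inequality, its small ball probability there is at least that of $Y^\infty$.

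Cover each rescaled $B_i$ by cubes of side $n_i$. The correlation inequality gives
\[
\limsup\eps^\nu\Psi(wY,\eps)\le\sum_i|B_i|\frac{f_{n_i}(1/w_i)}{n_i^{1+d}}.
\]
Next, pack each rescaled $B_i$ with cubes of side $n$ that lie at distance $3A'$ from one another and from the boundary. The restrictions of the field to these cubes are independent, so
\[
\liminf\eps^\nu\Psi(wY,\eps)\ge\sum_i|B_i|\frac{f_n(1/w_i)}{(n+3A')^{1+d}}\ge\Big(\frac n{n+3A'}\Big)^{1+d}\sum_i|B_i|\Gamma_\delta(1/w_i).
\]
Optimizing over the $n_i$ and letting $n\to\infty$ shows that $\eps^\nu\Psi(wY,\eps)\to\sum_i|B_i|\Gamma_\delta(1/w_i)$.

\emph{Step 3: the limit for $G$.} Let $\overline I$ and $\underline I$ be the upper and lower limits of $\eps^\nu\Psi(wG,\eps)$. By \eqref{GY} and \eqref{gci}, used in both directions,
\[
(1+\delta)^{-\nu}\overline I-\delta\le\sum_i|B_i|\Gamma_\delta(1/w_i)\le(1-\delta)^{-\nu}\underline I+\delta .
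\]
Thus $\overline I=\underline I$, and the middle expression converges to this value as $\delta\to0$. For $T=1$ and $w\equiv1$, call the value $\kappa$. It lies in $(0,\infty)$ by parts (a) and (b). The same inequalities, with the same $\Gamma_\delta$, hold for the constant weight $w_i$ on $[0,1]\times\T^d$. For that weight the limit is $\kappa w_i^\nu$, by homogeneity. So $\Gamma_\delta(1/w_i)\to\kappa w_i^\nu$, and $\overline I=\underline I=\kappa\sum_i|B_i|w_i^\nu$.\qed

\subsection*{Proof of Proposition \ref{prop}(d)}
Fix $0<\delta<1/4$. Put $\Psi_0=\Psi(\sigma_0G,\eps)$, $\lambda=r^{-\alpha}$ and $\mu=K\lambda$. The constant $K\ge1$ will depend on $\delta$ but not on $\eps$.

\emph{Step 1: a control for the Gaussian field.} The Fourier modes of $G$ are pathwise linear functions of those of $F$. So $G$ is a Borel function of the noise, and shifting the noise by $k$ adds $R_0k$ to it. Apply \eqref{BD} to $V=N\one_{\{\|\sigma_0G\|>\eps\}}$, with $N$ a large constant. The left side of \eqref{BD} is at most $\Psi_0$. We obtain a control $k$ with
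\[
\tfrac12\E\cE_T(k)\le\Psi_0+\tfrac12,\qquad\PP(\|\sigma_0(G+R_0k)\|>\eps)\le\delta/2 .
\]
By \eqref{hk2} and the Cauchy--Schwarz inequality, $\|R_0k\|\le C\cE_T(k)^{1/2}$. We can therefore approximate $k$ in $L^2(\Omega\times[0,T];\cH)$ by an elementary process, again called $k$, such that
\begin{equation}\label{kk}
\tfrac12\E\cE_T(k)\le\Psi_0+1,\qquad\PP\big(\|\sigma_0(G+R_0k)\|<(1+\delta)\eps\big)\ge1-\delta .
\end{equation}
Here elementary means that, on each interval $(t_i,t_{i+1}]$ of a finite partition, $k=k(F)$ is a bounded $\cH$-valued Borel function of $F|_{[0,t_i]}$, with values in a finite-dimensional space of trigonometric polynomials.

\emph{Step 2: a control for $u$.} Consider the system
\begin{gather*}
\dot W=\dot F-\bar g-g,\qquad\bar g=\mu R_\mu k(W),\\
X=G+R_0(k(W)-\bar g-g),\qquad U=u-\mu R_\mu(\sigma_0X),
\end{gather*}
where $g$ is the feedback for $U$ with parameters $\eta=\delta\eps$, $\lambda$ and $J\ge J_0(\delta,\lambda,T)$. On $(t_i,t_{i+1}]$, both $k(W)$ and $\bar g$ are determined by the past up to time $t_i$. There $U=U^0+\mu R_\mu(\sigma_0R_0g)$, with $U^0$ known. So the system can be solved one interval at a time, as explained after \eqref{fb}.

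Let $\Q$ be the measure with drift $\bar g+g$. Under $\Q$, the field $X=R_0(\dot W+k(W))$ and the control $k(W)$ satisfy the bounds \eqref{kk}. Moments in the rest of this proof are taken under $\Q$. Let
\[
\tau=T\wedge\inf\{t:\|\sigma_0(t)X(t)\|_\infty\ge(1+\delta)\eps\ \text{ or }\ \|u(t)\|_\infty\ge3\eps\}.
\]

\emph{Step 3: verification of \eqref{input}.} Put
\[
Z=R_\mu\dot W,\qquad Z'=R_\mu(\sigma\dot W),\qquad e=\sigma_0\,\mu R_\mu X-\mu R_\mu(\sigma_0X).
\]
By \eqref{res}, we have $D_\mu X=Z+\bar g/\mu$ and
\[
\mu R_\mu(\sigma_0X)=\mu R_0D_\mu(\sigma_0X)=R_0(\mu\sigma_0Z+\sigma_0\bar g+\mu e).
\]
Also $u-R_0(\sigma g)=Z'+\mu R_0Z'+R_0(\sigma\bar g)$. Subtracting, we find
\[
\Xi=Z'+\mu R_0f,\qquad f=(Z'-\sigma_0Z)+(\sigma-\sigma_0)(D_\mu X-Z)-e .
\]
We claim that, for fixed $K$,
\begin{equation}\label{fsmall}
\sup_{t,x}[\one_{t<\tau}f(t,x)]_p=o(\eps),
\end{equation}
uniformly in $k$ and $J$. Before $\tau$ we have $|X|\le C\eps$ and $|\sigma-\sigma_0|\le\omega(3\eps)$. The uniform continuity of $\sigma_0$ then gives $|e|=o(\eps)$. By \eqref{mom}, the middle term of $f$ has $p$th moment norm at most $C\omega(3\eps)\eps$. On $\{t<\tau\}$, the first term at $(t,x)$ equals $R_\mu(\varsigma\dot W)(t,x)$, where $\varsigma(s,y)=\one_{s\le\tau}(\sigma(s,y)-\sigma_0(t,x))$. By \eqref{hk3}, its quadratic variation is at most
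\[
C\int_0^te^{-2\mu v}(1+v^{-\beta/\alpha})\Big(\omega(3\eps)+\int|\sigma_0(t-v,y)-\sigma_0(t,x)|\bar p_v(x-y)\,dy\Big)dv=o(\eps^2).
\]
This proves \eqref{fsmall}.

Now let $\mu'\ge\lambda$, so that $D_{\mu'}\Xi=D_{\mu'}Z'+\mu R_{\mu'}f$. By \eqref{mom}, $[D_{\mu'}Z']_p\le C\mu^{-2a}$. If $\mu'\ge\mu$, the identity $D_{\mu'}Z'=R_{\mu'}(\sigma\dot W)-\mu R_{\mu'}Z'$ also gives $[D_{\mu'}Z']_p\le C\mu'^{-2a}$. In both cases,
\[
[D_{\mu'}Z']_p\le C(\mu\mu')^{-a}=CK^{-a}\eps(\lambda/\mu')^a .
\]
By \eqref{fsmall}, $[\one_{t<\tau}\mu R_{\mu'}f]_p\le K(\lambda/\mu')\,o(\eps)$. Choose $K$ large and then $\eps$ small. Then \eqref{input} holds with $\eta=\delta\eps$.

\emph{Step 4: conclusion.} Let $\tau'$ be given by Lemma \ref{feed}, and put
\[
B=\{\tau'=\tau\}\cap\{\|\sigma_0X\|<(1+\delta)\eps\}.
\]
Then $\Q(B)\ge1-2\delta$. On $B$ we have $|u|\le|U|+|\mu R_\mu(\sigma_0X)|\le(1+2\delta)\eps$ up to time $\tau$. This forces $\tau'=\tau=T$. Since $\mu R_\mu$ does not increase the energy,
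\[
\big(\E^\Q\cE_{\tau'}(\bar g+g)\big)^{1/2}\le(2\Psi_0+2)^{1/2}+C\delta\eps^{-\nu/2},
\]
where $C$ does not depend on $\delta$ or $K$. Write $I=\kappa\iint\sigma_0^\nu$. Lemma \ref{gir} and part (c) give
\[
\limsup_{\eps\downarrow0}\eps^\nu\Psi(u,\eps)\le\frac{(1+2\delta)^\nu}{2(1-2\delta)}\big(\sqrt{2I}+C\delta\big)^2 .
\]
Let $\delta\to0$.\qed

\subsection*{Proof of Proposition \ref{prop}(e)}
Fix $\delta>0$. Put $\mu=Kr^{-\alpha}$ and $S=\mu R_\mu P_{2/\mu}$. Extend all fields by zero to negative times. Then $S$ is an average of space-time translations $\zeta$. By \eqref{hk1}, the mean of $\rho(0,\zeta)^H$ is at most $C\mu^{-H/\alpha}=CK^{-H/\alpha}\eps$.

\emph{Step 1: the smoothed Gaussian field.} For a positive smooth function $\sigma_1$, write
\[
\sigma_1G=SN_{\sigma_0}+(N_{\sigma_0}-SN_{\sigma_0})+N_{\sigma_1-\sigma_0}+(\sigma_1G-N_{\sigma_1}).
\]
We apply Lemma \ref{negl} to the last three terms.
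\begin{itemize}
\item By Lemma \ref{inc}(i), $N_{\sigma_0}-SN_{\sigma_0}$ has increments of standard deviation at most $C\min(\rho^H,K^{-H/\alpha}\eps)$. So the lemma applies once $K$ is large. Fix such a $K$.
\item The field $N_{\sigma_1-\sigma_0}$ has increments of standard deviation at most $C\|\sigma_1-\sigma_0\|\rho^H$. So the lemma applies once $\sigma_1$ is close enough to $\sigma_0$. Fix such a $\sigma_1$, with $\|\sigma_1-\sigma_0\|\le\delta$.
\item By Lemma \ref{inc}(ii), the lemma applies to the last term for all small $\eps$.
\end{itemize}
By \eqref{gci}, for small $\eps$,
\begin{equation}\label{SN}
\Psi(SN_{\sigma_0},(1+\delta)\eps)\ge\Psi(\sigma_1G,(1+4\delta)\eps)-3\delta\eps^{-\nu}.
\end{equation}

\emph{Step 2: a covering.} For $b>0$, let $\mathcal S_b=\{R_0h:\cE_T(h)\le b^2\eps^{-\nu}\}$. Suppose that $f_1,\dots,f_n\in\mathcal S_b$ are at mutual distances greater than $\delta\eps$. For any $A>0$, the balls of radius $A\delta\eps/2$ about the points $Af_i$ are disjoint. The Cameron--Martin bound, together with part (a) for $\sigma\equiv1$, gives for small $\eps$
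\[
\log n\le\tfrac12A^2b^2\eps^{-\nu}+\Psi(G,A\delta\eps/2)\le\big(\tfrac12A^2b^2+C(A\delta)^{-\nu}\big)\eps^{-\nu}.
\]
Choose $A$ large and then $b$ small. Then $\mathcal S_b$ is covered by at most $\exp(\delta\eps^{-\nu})$ balls of radius $\delta\eps$.

\emph{Step 3: the nonlinear part.} Let $\tilde\sigma$ be as in \eqref{st}. On $\{\|u\|\le\eps\}$ we have $u=N_{\sigma_0}+N_{\tilde\sigma}$. So by \eqref{res},
\[
Su=SN_{\sigma_0}+R_0h,\qquad h=\mu P_{1/\mu}M_{\tilde\sigma}.
\]
By Fourier series,
\[
\cE_T(h)\le C\mu^{2+(d-\beta)/\alpha}\iint M_{\tilde\sigma}^2=C_K\eps^{-\nu-2}\iint M_{\tilde\sigma}^2 .
\]
Since $\omega(\eps)\to0$, Lemma \ref{tail} applies with $y=b^2\eps^2/C_K$ for small $\eps$. It gives
\[
\PP(R_0h\notin\mathcal S_b)\le\exp\big(-c_{K,b}\,\eps^{-\nu}r^{d-\beta}\omega(\eps)^{-2}\big).
\]
By the assumption on $\omega$, the right side is eventually smaller than $\exp(-C\eps^{-\nu})$ for every fixed $C$.

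If $\|u\|\le\eps$ and $R_0h\in\mathcal S_b$, then $SN_{\sigma_0}$ lies in one of at most $\exp(\delta\eps^{-\nu})$ deterministic balls of radius $(1+\delta)\eps$. By Anderson's inequality,
\[
\PP(\|u\|\le\eps)\le\exp\big(\delta\eps^{-\nu}-\Psi(SN_{\sigma_0},(1+\delta)\eps)\big)+\PP(R_0h\notin\mathcal S_b).
\]
With \eqref{SN} and part (c), this yields
\[
\liminf_{\eps\downarrow0}\eps^\nu\Psi(u,\eps)\ge(1+4\delta)^{-\nu}\kappa\iint\sigma_1^\nu-4\delta .
\]
Let $\delta\to0$.\qed

\subsection*{Proof of Proposition \ref{prop}(f)}
Constants here may depend on $\cD$ and $\delta$. Put $K=\eps^{-\alpha/H-\delta/2}$, and choose the integer $n$ so that $K\eps^{-2}\le2^n<2K\eps^{-2}$. Thus $n=O(\log(1/\eps))$. Let $\Q$ be the measure with the spatially constant drift
\[
\gamma(t)=-K\cos(2^nt),\qquad\cE_T(\gamma)\le TK^2/c_1 .
\]
For $j\ne n$, the integral of $\cos(2^jv)\cos(2^nv)$ over any interval is $O(2^{-n})$. Hence
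\[
\int_s^t\Theta\gamma=-\frac{\cD K}{4n^2}(t-s)+O(K2^{-n}).
\]
It follows that $E(s,t)=\exp\int_s^t\Theta\gamma$ satisfies $\int_0^tE(s,t)\,ds\le Cn^2/K$.

Let $Z=R_K(\sigma\dot W)$ and $v=u-Z=R_0(KZ+\sigma\gamma)$. Let $\eps\le1/2$. Until $\|u(t)\|_\infty$ first reaches $\eps$, we have $\sigma\gamma=2\gamma+\Theta\gamma(v+Z)$. Up to that time, therefore,
\[
v(t)=\int_0^tE(s,t)\big(K+\Theta(s)\gamma(s)\big)P_{t-s}Z(s)\,ds+2\int_0^tE(s,t)\gamma(s)\,ds .
\]
The first integral is at most $Cn^2\|Z\|$ in absolute value. For the second, let $\Gamma(t)=\int_0^t\gamma$, so that $|\Gamma|\le K2^{-n}\le\eps^2$. Integration by parts gives
\[
\Big|\int_0^tE(s,t)\gamma(s)\,ds\Big|=\Big|\Gamma(t)+\int_0^tE(s,t)\Theta(s)\gamma(s)\Gamma(s)\,ds\Big|\le Cn^2\eps^2 .
\]
Thus $|u|\le Cn^2(\|Z\|+\eps^2)$ up to that time.

Apply \eqref{mom} and Lemma \ref{sup} under $\Q$, with exponent $H/\alpha$ and a large $p$. For some $\delta'>0$ and all small $\eps$,
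\[
\E^\Q\|Z\|\le C_pK^{-H/\alpha+(1+d/\alpha)/p}\le\eps^{1+\delta'}.
\]
On the event $\{\|Z\|\le2\eps^{1+\delta'}\}$, which has $\Q$-probability at least $1/2$, the bound on $|u|$ is less than $\eps$ for small $\eps$. So on this event the level $\eps$ is not reached by time $T$. Lemma \ref{gir} now gives $\Psi(u,\eps)\le CK^2=C\eps^{-2\alpha/H-\delta}$.\qed

\begin{thebibliography}{99}\small
\bibitem{Anderson} T.~W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{AJM} S. Athreya, M. Joseph and C. Mueller, Small ball probabilities and a support theorem for the stochastic heat equation, \emph{Ann. Probab.} 49 (2021), 2548--2572.
\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, \emph{Comm. Math. Phys.} 271 (2007), 179--198.
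\bibitem{BoD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.
\bibitem{BuD} A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.
\bibitem{Chen24} J. Chen, Small ball probabilities for the stochastic heat equation with colored noise, \emph{Stochastic Process. Appl.} (2024), arXiv:2202.04534.
\bibitem{Chen25} J. Chen, Small ball probabilities for the fractional stochastic heat equation driven by a colored noise, \emph{Electron. J. Probab.} (2025), arXiv:2207.13781.
\bibitem{Chen26} J. Chen, Small ball probabilities for the stochastic heat equation on compact manifolds, arXiv:2601.20794.
\bibitem{Dalang} R.~C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999), no.~6.
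\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{FJK} M. Foondun, M. Joseph and K. Kim, Small ball probability estimates for the H\"older semi-norm of the stochastic heat equation, \emph{Probab. Theory Related Fields} 185 (2023), arXiv:2108.00881.
\bibitem{Han} Y. Han, A support theorem for parabolic stochastic PDEs with nondegenerate H\"older diffusion coefficients, arXiv:2302.00502.
\bibitem{HuLee} J. Hu and C.~Y. Lee, Sharp regularity and small ball probabilities for the stochastic heat equation on bounded domains, arXiv:2609.08718.
\bibitem{KKM} D. Khoshnevisan, K. Kim and C. Mueller, Small-ball constants, and exceptional flat points of SPDEs, arXiv:2312.05789.
\bibitem{KuelbsLi} J. Kuelbs and W.~V. Li, Metric entropy and the small ball problem for Gaussian measures, \emph{J. Funct. Anal.} 116 (1993), 133--157.
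\bibitem{LM} R. Lata{\l}a and D. Matlak, Royen's proof of the Gaussian correlation inequality, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017, 265--275.
\bibitem{Ledoux} M. Ledoux, Isoperimetry and Gaussian analysis, in Lecture Notes in Math. 1648, Springer, 1996, 165--294.
\bibitem{LeeXiao} C.~Y. Lee and Y. Xiao, Chung-type law of the iterated logarithm and exact moduli of continuity for a class of anisotropic Gaussian random fields, \emph{Bernoulli} 29 (2023), 523--550.
\bibitem{Li} W.~V. Li, A Gaussian correlation inequality and its applications to small ball probabilities, \emph{Electron. Commun. Probab.} 4 (1999), 111--118.
\bibitem{LiLinde} W.~V. Li and W. Linde, Existence of small ball constants for fractional Brownian motions, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998), 1329--1334.
\bibitem{LiShao} W.~V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications, in \emph{Handbook of Statistics} 19, North-Holland, 2001, 533--597.
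\bibitem{Royen} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
\bibitem{Walsh} J.~B. Walsh, An introduction to stochastic partial differential equations, in Lecture Notes in Math. 1180, Springer, 1986, 265--439.
\end{thebibliography}
\end{document}
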